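\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Quadratic and cubic diagonal equations]{Systems of quadratic and cubic diagonal equations without complification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brandes's asymptotic formula for systems of $r_3$ cubic and $r_2$ quadratic diagonal equations in $s \ge 6r_3+\lfloor 14r_2/3\rfloor+1$ variables. Linked-block matrices and complification are replaced by a bilinear inequality, proved by induction on the number of equations. The hypothesis $r_3\ge 2r_2$ is relaxed to $r_3\ge r_2$.
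\end{abstract}
\maketitle

\section{Introduction}

Let $C^{(k)}=(c^{(k)}_{i,j})$ be integral $r_k\times s$ matrices for $k=2,3$, and consider the equations
\begin{equation}\label{sys}
 c^{(k)}_{i,1}x_1^k+\dots+c^{(k)}_{i,s}x_s^k=0\qquad(1\le i\le r_k,\ k=2,3).
\end{equation}
Square root cancellation would allow the circle method to count their solutions once $s>6r_3+4r_2$. Wooley \cite{W15} reached this threshold for $r_2=r_3=1$, Brandes and Parsell \cite{BP} for $r_3=1$, and Brandes and Wooley \cite{BrW} for $r_2\ge 3r_3$. For $r_3\ge 2r_2$, Brandes \cite{B} came within $2r_2/3$ variables of it by adapting the complification method of Br\"udern and Wooley \cite{BWcorr,BWsys}. Her proof, the only one we know of, doubles the system repeatedly by Schwarz's inequality. This produces linked-block matrices of unbounded size, whose mean values are estimated by an induction on three parameters. The purpose of this note is to give a direct proof, in which the system is never enlarged.

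Write $N(P)$ for the number of integer solutions of \eqref{sys} with all $|x_j|\le P$. A matrix with $r$ rows is \emph{highly non-singular} if any $r$ of its columns are linearly independent.

\begin{thm}\label{main}
Suppose that $C^{(2)}$ and $C^{(3)}$ are highly non-singular, that $r_3\ge r_2\ge1$, and that $s\ge 6r_3+\lfloor 14r_2/3\rfloor+1$. Then for some $\delta>0$ we have
\[
 N(P)=(c+O(P^{-\delta}))P^{s-3r_3-2r_2},
\]
where $c=\chi_\infty\prod_p\chi_p\ge0$ is the product of the real and $p$-adic densities of \eqref{sys}. It is positive if \eqref{sys} has non-singular solutions over $\R$ and over every $\Q_p$.
\end{thm}

The case $r_3\ge2r_2$ is \cite[Theorem 1.1]{B}. For $r_2\ge r_3$, the condition $s\ge 4r_2+\lfloor 20r_3/3\rfloor+1$ is known to suffice \cite[Theorem 1.4]{BP}.

Like Brandes, we start from a mean value of the single sum
\[
 f(\alpha,\beta)=\sum_{|x|\le P}e(\alpha x^3+\beta x^2).
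\]

\begin{thm}\label{gen}
Let $\tau\ge10$ be a real number such that
\begin{equation}\label{tau}
 \int_0^1\!\!\int_0^1|f(\alpha,\beta)|^\tau\D\alpha\D\beta\ll P^{\tau-5+\eps}.
\end{equation}
Then Theorem \ref{main} holds with the condition on $s$ replaced by $s>6(r_3-r_2)+\tau r_2$.
\end{thm}

Wooley \cite[Theorem 1.3]{W15} proved \eqref{tau} for every $\tau>32/3$, as a quick consequence of the tenth moment bound $O(P^{31/6+\eps})$ that is used in \cite{B}. (His sums run over $1\le x\le P$, and the triangle inequality transfers the bounds to $f$.) Theorem \ref{main} follows on taking $\tau$ close to $32/3$. A recent preprint of Wooley \cite[\S7]{W26} gives \eqref{tau} with $\tau=10$. We do not need it, but with it Theorem \ref{gen} reaches the threshold $s>6r_3+4r_2$ for all $r_3\ge r_2\ge 1$.

The main step is Proposition \ref{key}, a bound for a product of cubic Weyl sums weighted by two \emph{arbitrary} functions. Its arithmetic ingredients are not new. Alternating the divisor bound with Weyl's inequality in an induction is the idea of \cite{BWcorr,BWsys}, followed in \cite[\S2]{B}, and the case of two equations is close to \cite[\S3]{BWpairs}. What we add is that the arbitrary functions can be carried through the induction, by truncating them and keeping track of both their $L^1$ and $L^2$ norms. This makes complification unnecessary. It also lets us use the fractional moment \eqref{tau} directly, so that no pruning is needed. Apart from \eqref{tau} and the divisor bound, the only estimate we quote is Baker's form of Weyl's inequality.

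We write $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$, and $\oint$ denotes integration over a whole torus. The distance from $\theta$ to $\Z$ is $\|\theta\|$, while $\|u\|_p$ is the norm in $L^p(\T)$ and $\widehat u(h)$ is a Fourier coefficient. For vectors, $|\cdot|$ is the maximum norm. The integer $P$ is large, and statements containing $\eps$ are asserted for every $\eps>0$. Implied constants may depend on $\eps$, on the fixed parameters $\eta$, $\tau$, $r$ and on the system \eqref{sys}, but never on the functions $u$ and $v$ below.

\section{General position and a bilinear mean value}

The following is the cubic case of \cite[Theorem 5.1]{Baker}, applied to the larger of the two sums over $1\le\pm x\le P$.

\begin{lem}[Baker]\label{weyl}
Fix $\eta>0$. If $1\le Q\le P^{1/4-\eta}$ and $|f(\alpha_3,\alpha_2)|\ge P/Q$, then there is a positive integer $q\ll Q^3P^\eps$ with $\|q\alpha_k\|\ll Q^3P^{\eps-k}$ for $k=2,3$.
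\end{lem}

Put $\nu(\alpha)=|f(\alpha,0)|^2/(2P+1)$. We need three properties of this function:
\begin{gather}
 \widehat\nu(0)=1,\qquad 0\le\widehat\nu(h)\ll P^{\eps-1}\quad(h\ne0),\label{div}\\
 \int_\T\nu^2\D\alpha\ll P^\eps,\label{hua}\\
 \int_{\{\nu>P^{1/2+\eta}\}}\nu^3\D\alpha\ll P^\eps\qquad\text{for fixed }\eta>0.\label{large}
\end{gather}
The first is the divisor bound for the equation $x^3-y^3=h$. The second follows by Parseval's identity, as $\sum_h\widehat\nu(h)=2P+1$. For the third, let $P^{1/2+\eta}\le Z\le P$ and apply Lemma \ref{weyl} with $Q^2=P/Z$. The set where $\nu\ge Z$ has measure $\ll Q^6P^{\eps-3}=P^\eps Z^{-3}$. Since $\nu\le3P$, a dyadic summation gives \eqref{large}.

A \emph{form} on $\T^r$ is a map $\lambda(\ba)=\mathbf c\cdot\ba+\theta$ with $\mathbf c\in\Z^r$ and $\theta\in\T$. Forms are \emph{independent} if their vectors $\mathbf c$ are linearly independent. Recall that $t$ independent forms define a measure-preserving map $\T^r\to\T^t$. A family of forms on $\T^r$ is in \emph{general position} if any $r$ or fewer of them are independent. For $u,v\in L^2(\T)$ let
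\[
 I_{r,k}(u,v)=\sup\left|\oint u(\lambda_1)v(\lambda_2)\,\nu(\lambda_3)\cdots\nu(\lambda_{k+2})\D\ba\right|,
\]
the supremum being over all $\lambda_1,\dots,\lambda_{k+2}$ in general position on $\T^r$. Thus $k$ counts the factors $\nu$.

\begin{prop}\label{key}
For all $u,v\in L^2(\T)$ we have
\begin{align}
 I_{r,3r-3}(u,v)&\ll P^\eps\|u\|_2\|v\|_2&&(r\ge1),\tag{$A_r$}\\
 I_{r,3r-5}(u,v)&\ll P^\eps\bigl(\|u\|_1\|v\|_1+P^{-1}\|u\|_2\|v\|_2\bigr)&&(r\ge2).\tag{$B_r$}
\end{align}
\end{prop}

The induction uses two ways of lowering the dimension. Let $u^*$ be the function with Fourier coefficients $|\widehat u(h)|$, so that $\|u^*\|_2=\|u\|_2$.

\begin{lem}\label{slice}
Let $r\ge2$, let $\lambda_0,\dots,\lambda_{k+2}$ be in general position on $\T^r$, and let $w$ be a bounded measurable function on $\T$. Put $H=u(\lambda_1)v(\lambda_2)\nu(\lambda_3)\cdots\nu(\lambda_{k+2})$ and $L=\oint w(\lambda_0)H\D\ba$. Then
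\begin{enumerate}
\item[(i)] $|L|\le\|w\|_1\,I_{r-1,k}(u,v)$;
\item[(ii)] $|L|\le\max_h|\widehat w(h)|\,I_{r-1,k}(u^*,v^*)$, if $w$ is a trigonometric polynomial.
\end{enumerate}
\end{lem}

\begin{proof}
After a substitution from $\mathrm{GL}_r(\Z)$ we have $\lambda_0=d\alpha_r+\theta$ with $d\ne0$. For each fixed $\alpha_r$, the other forms are in general position on $\T^{r-1}$. Integrating over $\alpha_r$ last gives (i).

Both sides of (ii) are continuous in $u,v\in L^2(\T)$, by Schwarz's inequality, so we may take $u$ and $v$ to be trigonometric polynomials. Obtain $H^*$ from $H$ by replacing $u,v$ by $u^*,v^*$ and deleting the constant terms of the forms. Multiplying out shows that
\begin{equation}\label{major}
 |\widehat H(\mathbf h)|\le\widehat{H^*}(\mathbf h)\qquad(\mathbf h\in\Z^r).
\end{equation}
Now $|L|\le\sum_h|\widehat w(h)\widehat H(0,\dots,0,-dh)|$, and
\[
 \sum_{h\in\Z}\widehat{H^*}(0,\dots,0,h)=\oint H^*(\alpha_1,\dots,\alpha_{r-1},0)\D\alpha_1\cdots\mathrm d\alpha_{r-1}\le I_{r-1,k}(u^*,v^*).\qedhere
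\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Statement $(A_1)$ is Schwarz's inequality. Let $r\ge2$, and assume the proposition in dimension $r-1$.

\emph{Proof of $(B_r)$.} Write one factor $\nu$ as $1+(\nu-1)$. By \eqref{div} and Lemma \ref{slice}(ii),
\[
 I_{r,3r-5}(u,v)\ll I_{r,3r-6}(u,v)+P^{\eps-1}I_{r-1,3r-6}(u^*,v^*).
\]
The second term is $O(P^{\eps-1}\|u\|_2\|v\|_2)$ by $(A_{r-1})$. If $r=2$, the first term is at most $\|u\|_1\|v\|_1$. If $r\ge3$, we use $\nu(\lambda_3)\nu(\lambda_4)\le\nu(\lambda_3)^2+\nu(\lambda_4)^2$. Lemma \ref{slice}(i) and \eqref{hua} then bound the first term by $O(P^\eps I_{r-1,3r-8}(|u|,|v|))$, and $(B_{r-1})$ applies.

\emph{Proof of $(A_r)$.} We may assume that $u,v\ge0$ and $\|u\|_2=\|v\|_2=1$. Fix a small $\eta>0$, and put
\[
 W=\nu^3\,1_{\{\nu>P^{1/2+\eta}\}},\qquad w=\nu^2\,1_{\{\nu\le P^{1/2+\eta}\}}.
\]
By symmetry it suffices to treat the set where $\nu(\lambda_3)\ge\nu(\lambda_4)\ge\nu(\lambda_5)$. There we have
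\[
 \nu(\lambda_3)\nu(\lambda_4)\nu(\lambda_5)\le W(\lambda_3)+w(\lambda_3)\nu(\lambda_5).
\]
We insert this bound and integrate over all of $\T^r$. By Lemma \ref{slice}(i), \eqref{large} and $(A_{r-1})$, the term with $W$ contributes at most $\|W\|_1I_{r-1,3r-6}(u,v)\ll P^\eps$.

For the other term, put $U=u\min(u,P^{1/2})$ and $V=v\min(v,P^{1/2})$. Then
\[
 u(\lambda_1)v(\lambda_2)\le U(\lambda_1)+V(\lambda_2)+P^{-1}U(\lambda_1)V(\lambda_2).
\]
Indeed, if both factors on the left exceed $P^{1/2}$, their product equals the last term. Otherwise it is at most $U(\lambda_1)$ or $V(\lambda_2)$, according to which factor is larger. Since $w\le P^{1+2\eta}$, the term with $w$ therefore contributes at most
\[
 I_{r,3r-5}(U,w)+I_{r,3r-5}(V,w)+P^{2\eta}I_{r,3r-5}(U,V).
\]
By their definitions and \eqref{hua}, each of $U,V,w$ has $L^1$ norm $O(P^\eps)$ and $L^2$ norm $O(P^{1/2+\eta+\eps})$. Hence $(B_r)$ bounds this sum by $O(P^{4\eta+\eps})$. As $\eta$ is arbitrary, $(A_r)$ follows.
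\end{proof}

\section{The mixed mean value}

From now on $C^{(2)}$ and $C^{(3)}$ are highly non-singular, and we write $r=r_3$ and $l=r_2$, where $r\ge l\ge1$. For $\ba=(\ba^{(3)},\ba^{(2)})\in\T^r\times\T^l$ put
\[
 \gamma_{k,j}=\sum_{i=1}^{r_k}c^{(k)}_{i,j}\alpha^{(k)}_i,\qquad f_j=|f(\gamma_{3,j},\gamma_{2,j})|\qquad(1\le j\le s).
\]
We combine Proposition \ref{key} with the classical separation of variables, as in \cite{DL,BP}.

\begin{thm}\label{mixed}
Let $m=3r-2l+1$, and suppose that $s\ge m$. For any $\tau>0$ we have
\[
 \oint(f_1\cdots f_{l-1})^\tau(f_lf_{l+1})^{\tau/2}(f_{l+2}\cdots f_m)^2\D\ba\ll P^{3(r-l)+\eps}\left(\oint|f(\alpha,\beta)|^\tau\D\alpha\D\beta\right)^l.
\]
\end{thm}

\begin{proof}
Put $\rho=r-l+1$, so that there are $3\rho-3$ squared factors. For any $\beta$, the Fourier coefficients of $|f(\cdot,\beta)|^2/(2P+1)$ are at most those of $\nu$ in modulus. Thus $(A_\rho)$ remains true, uniformly, when each factor $\nu$ is replaced by such a function: as in \eqref{major}, the new integral is at most $I_{\rho,3\rho-3}(u^*,v^*)$ in modulus.

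Fix $\ba^{(2)}$, and write $T_j=\int_\T|f(\alpha,\gamma_{2,j})|^\tau\D\alpha$. After a substitution from $\mathrm{GL}_r(\Z)$, the independent forms $\gamma_{3,1},\dots,\gamma_{3,l-1}$ involve only the last $l-1$ coordinates of $\ba^{(3)}$. With these coordinates fixed, $\gamma_{3,l},\dots,\gamma_{3,m}$ are in general position on $\T^\rho$. We apply $(A_\rho)$ with $u=|f(\cdot,\gamma_{2,l})|^{\tau/2}$ and $v=|f(\cdot,\gamma_{2,l+1})|^{\tau/2}$, and then integrate over the last $l-1$ coordinates. Since $\|u\|_2\|v\|_2\le T_l+T_{l+1}$, the integral over $\ba^{(3)}$ is
\[
 \ll P^{3(r-l)+\eps}\,T_1\cdots T_{l-1}(T_l+T_{l+1}).
\]
Any $l$ of the forms $\gamma_{2,j}$ are independent, so integration over $\ba^{(2)}$ gives the result.
\end{proof}

With $\tau=10$ and the bound $O(P^{31/6+\eps})$, this gives the exponent $3r+13l/6$ of \cite[Theorem 3.2]{B}.

\section{The Hardy--Littlewood method}

We prove Theorem \ref{gen}. Assume \eqref{tau}, let $s>s_0=6(r-l)+\tau l$, and put
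\[
 n=r+l,\qquad K=3r+2l,\qquad\sigma=\min(1,s-s_0),\qquad\kappa=\frac{\sigma}{5r},\qquad X=P^{1/(2n+4)}.
\]
Let $\Theta(\mathbf x)$ be the vector of the $n$ polynomials in \eqref{sys}, the cubic ones first. Then
\[
 N(P)=\oint F(\ba)\D\ba,\qquad\text{where}\quad F(\ba)=\sum_{|\mathbf x|\le P}e(\ba\cdot\Theta(\mathbf x)),
\]
and $|F|=f_1\cdots f_s$.

Give $\Omega=(\Q/\Z)^n\times\R^n$ the product of counting measure and Lebesgue measure. For $Y\ge1$, let $\Omega(Y)$ consist of the pairs $(\bxi,\bb)$ in which $\bxi$ has order at most $Y$ and $|\bb|\le Y$. Its measure is $O(Y^{2n+1})$. The map
\[
 \varphi(\bxi,\bb)=\bxi+(P^{-3}\bb^{(3)},P^{-2}\bb^{(2)})\in\T^n
\]
is injective on $\Omega(2X)$, because distinct $\bxi$ there are at least $(2X)^{-2}$ apart, and on this set it multiplies measure by $P^{-K}$. The major arcs are $\mathfrak M=\varphi(\Omega(X))$, and the minor arcs are $\mathfrak m=\T^n\setminus\mathfrak M$.

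\begin{lem}\label{minor}
We have $\int_{\mathfrak m}|F|\D\ba\ll P^{s-K}X^{-\kappa}$.
\end{lem}

\begin{proof}
Put $Q=X^{1/(4r)}$. As in \cite[\S3]{BP}, we first show that $\min_jf_j<P/Q$ on $\mathfrak m$. If all $f_j\ge P/Q$, Lemma \ref{weyl} gives $q_j\ll Q^3P^\eps$ with $\|q_j\gamma_{k,j}\|\ll Q^3P^{\eps-k}$. Let $\Delta\ne0$ be the product of the leading $r_k\times r_k$ minors of $C^{(2)}$ and $C^{(3)}$, and put $q=|\Delta|q_1\cdots q_r$. Then $q\ll X^{3/4}P^\eps$, and Cramer's rule gives $\|q\alpha^{(k)}_i\|\ll X^{3/4}P^{\eps-k}$ for all $i$ and $k$. Hence $\ba\in\mathfrak M$.

Our hypotheses are unchanged by permuting the variables, so it suffices to integrate over the set where $f_1\ge\dots\ge f_s$ and $f_s<P/Q$. Since $m\le s_0<s$, on this set we have
\[
 f_{m+1}\cdots f_s\le f_s^{\sigma}f_m^{s-m-\sigma}\ll Q^{-\sigma}P^{s-s_0}f_m^{s_0-m}.
\]
The exponents in the integrand of Theorem \ref{mixed} are at least $1$ and have sum $s_0$, so that integrand is at least $f_1\cdots f_m\cdot f_m^{s_0-m}$. By \eqref{tau}, its integral is
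\[
 \ll P^{3(r-l)+(\tau-5)l+\eps}=P^{s_0-K+\eps}.
\]
Thus $\int_{\mathfrak m}|F|\D\ba\ll P^{s-K+\eps}X^{-\sigma/(4r)}$, which suffices.
\end{proof}

For $\bxi$ of order $q$ and $\bb\in\R^n$, put
\[
 S(\bxi)=q^{-s}\sum_{\mathbf x\bmod q}e(\bxi\cdot\Theta(\mathbf x)),\qquad J(\bb)=\int_{[-1,1]^s}e(\bb\cdot\Theta(\mathbf z))\D\mathbf z.
\]
Split the sum $F(\varphi(\bxi,\bb))$ into residue classes modulo $q$. Each class gives a Riemann sum for $J(\bb)$ of mesh $q/P$, so on $\Omega(2X)$ we have
\[
 P^{-s}F(\varphi(\bxi,\bb))-S(\bxi)J(\bb)\ll q(1+|\bb|)/P\ll X^2/P.
\]
The integral of this error over $\Omega(2X)$ is $O(X^{2n+3}/P)=O(X^{-1})$. Lemma \ref{minor} therefore gives
\begin{equation}\label{trunc}
 P^{K-s}N(P)=\int_{\Omega(X)}SJ+O(X^{-\kappa}).
\end{equation}

The convergence of the singular series and integral can also be read off from the minor arc bound, in the spirit of Birch \cite{Birch} and Rydin Myerson \cite{RM}. Since $\varphi$ maps $\Omega(2X)\setminus\Omega(X)$ injectively into $\mathfrak m$, we have
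\[
 \int_{\Omega(2X)\setminus\Omega(X)}|SJ|\le P^{K-s}\int_{\mathfrak m}|F|\D\ba+O(X^{-1})\ll X^{-\kappa}.
\]
Neither $S$ nor $J$ depends on $P$, and every large power of $2$ occurs as a value of $X$. Summing over these powers shows that $SJ$ is integrable on $\Omega$, with $\int_{\Omega\setminus\Omega(Y)}|SJ|\ll Y^{-\kappa}$ for all $Y\ge1$. Hence \eqref{trunc} gives the asymptotic formula, with $c=\int_\Omega SJ$ and $\delta=\kappa/(2n+4)$.

It remains to identify $c$. As $S(\mathbf 0)=1$, and $J$ is continuous with $J(\mathbf 0)=2^s$, both $\sum|S|$ and $\int|J|$ are finite, and $c=\sum S\cdot\int J$. Let $M(q)$ count the solutions of \eqref{sys} modulo $q$. By orthogonality $\sum_{q\bxi=\mathbf 0}S(\bxi)=q^{n-s}M(q)$, which is multiplicative in $q$. Therefore
\[
 \sum_{\bxi}S(\bxi)=\prod_p\chi_p,\qquad\text{where}\quad\chi_p=\lim_{i\to\infty}p^{i(n-s)}M(p^i)\ge0,
\]
and the product converges absolutely because $\sum_p|\chi_p-1|\le\sum|S|$. Next, $J$ is the Fourier transform of the image under $\Theta$ of Lebesgue measure on $[-1,1]^s$. Since $J$ is integrable, this image has a continuous density, whose value at the origin is
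\[
 \int_{\R^n}J(\bb)\D\bb=\chi_\infty=\lim_{t\to0+}(2t)^{-n}\operatorname{vol}\{\mathbf z\in[-1,1]^s:|\Theta(\mathbf z)|\le t\}\ge0.
\]
Finally, a non-singular local solution can be scaled into $\Z_p^s$ or $(-1,1)^s$. Hensel's lemma then gives $\chi_p>0$, and the implicit function theorem gives $\chi_\infty>0$. This proves Theorem \ref{gen}, and with it Theorem \ref{main}.

\end{document}
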